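# A Universal Approximate Strassen Theorem for Analytic Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximate coupling can be described by two witness distributions, or by inequalities between probabilities of events. Hsu's approximate Strassen theorem shows that these descriptions agree for discrete distributions, and recent work of Chan covers closed relations between Polish spaces. We treat every analytic relation between standard Borel spaces. The $(\varepsilon,\delta)$ inequalities are equivalent to the existence of $(\varepsilon+\eta,\delta)$ witnesses for every $\eta>0$, with no loss in $\delta$. For each $\eta$, one pair of witnesses serves all parameters and both directions. The loss $\eta$ can be removed for all but countably many $\varepsilon$, and we characterize the exceptions. The main tool is a version of Strassen's theorem with multiplicative error. We also obtain witness-free liftings for all $f$-divergences, optimal composition, and a stronger form of the general Monge–Kantorovich duality theorem.

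## 1 Introduction

Coupling proofs of differential privacy rest on *approximate liftings*, which turn a relation $\mathcal R$ on samples into a relation on distributions. One definition asks for two witness distributions that live on $\mathcal R$ and are close to each other. Another, due to Sato (2016), only asks that

$$\mu_1(S)\le e^{\varepsilon}\mu_2(\mathcal R(S))+\delta\qquad\text{for all events }S .$$

Witnesses let us import results about divergences, while the inequalities are often easier to prove. Hsu (2017, Section 5.1) showed that the two definitions coincide on countable sets, extending a theorem of Strassen (1965); see also Barthe et al. (2019).

Later work strengthened this equivalence. For finite sets, Chan and Xue (2025) found a single pair of witnesses that is optimal for all parameters. Chan (2026) extended their result to *closed* relations between Polish spaces, where witnesses arise by compactness. However, assertions about real-valued programs are often not closed. A strict inequality is already a problem, and an existential quantifier or a composition of relations can turn Borel relations into analytic ones. For such relations, the duality theorem of Kellerer (1984) supplies witnesses at the price of a larger $\delta$. This loses pure privacy, and it gives no control over Rényi divergences of order greater than one.

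We remove the topological assumption. For every analytic relation we identify a canonical privacy loss distribution that no witnesses can beat. We then build witnesses whose privacy loss is almost surely within $\eta$ of the canonical one. This lets us determine which parameters $(\varepsilon,\delta)$ admit witnesses.

After fixing notation (Section 2), we prove the main theorem and show that it is sharp (Section 3). We then apply it to symmetric liftings, $f$-divergences, composition, and expectation couplings (Section 4). We close by comparing with earlier work (Section 5).

## 2 Mathematical preliminaries

Throughout, $\mathcal A_1,\mathcal A_2$ are standard Borel spaces, $\mu_1,\mu_2$ are sub-distributions on them, and $\mathcal R\subseteq\mathcal A_1\times\mathcal A_2$ is analytic. All measures are finite. Analytic sets are universally measurable, and the image $\mathcal R(S)$ of a Borel set is analytic (Kechris, 1995). Hence $\mathcal R(S)$ lies in a Borel set of the same measure.

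We write $|\gamma|$ for the weight of a measure, $\pi_1(\gamma),\pi_2(\gamma)$ for its marginals, $\gamma|_S$ for a restriction, and $u\cdot\gamma$ for the measure with density $u$. A *plan* is a measure concentrated on $\mathcal R$.

For measures $\alpha,\beta$ on one space, let $\Lambda\triangleq d\alpha/d\beta\in[0,\infty]$ be the ratio of their densities with respect to $\alpha+\beta$. For $t>0$ define

$$H_t(\alpha\|\beta)\triangleq\sup_W\big(\alpha(W)-t\beta(W)\big)=\int(1-t/\Lambda)_+\,d\alpha .$$

The $\varepsilon$-distance of differential privacy is $H_{e^\varepsilon}$.

### Liftings with and without witnesses

**Definition 2.1** (Hsu, 2017). Add a point $\star$ to each space, and let $\mathcal R^\star\triangleq\mathcal R\cup(\mathcal A_1\times\{\star\})\cup(\{\star\}\times\mathcal A_2)$. A *witness pair* consists of measures $\mu_L,\mu_R$ concentrated on $\mathcal R^\star$ with $\pi_1(\mu_L)=\mu_1$ and $\pi_2(\mu_R)=\mu_2$. We write

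$$\mu_1\ \mathcal R^{\sharp(\varepsilon,\delta)}\ \mu_2$$

if some witness pair has $H_{e^\varepsilon}(\mu_L\|\mu_R)\le\delta$. The lifting is *symmetric* if the same pair also has $H_{e^\varepsilon}(\mu_R\|\mu_L)\le\delta$.

By the marginal conditions, $\mu_L$ gives no mass to $\{\star\}\times\mathcal A_2$ and $\mu_R$ gives none to $\mathcal A_1\times\{\star\}$.

**Definition 2.2.** A *cut* is a pair of Borel sets $(S_1,S_2)$ with $\mathcal R(S_1)\subseteq S_2$. The *profile* of $(\mu_1,\mu_2,\mathcal R)$ is

$$\Delta(t)\triangleq\sup_{\text{cuts}}\big(\mu_1(S_1)-t\mu_2(S_2)\big),\qquad t>0 .$$

We write $\Delta^-$ for the profile of $(\mu_2,\mu_1,\mathcal R^{-1})$.

Sato's lifting holds precisely when $\Delta(e^\varepsilon)\le\delta$. The profile is convex, non-increasing and Lipschitz. Taking complements gives

$$\Delta^-(t)=|\mu_2|-t|\mu_1|+t\,\Delta(1/t),\qquad H_t(\beta\|\alpha)=|\beta|-t|\alpha|+t\,H_{1/t}(\alpha\|\beta). \tag{1}$$

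### Couplings with additive error

We use one deep result.

**Theorem 2.3** (Kellerer, 1984, Theorem 2.14 and Proposition 3.3). *Let $\alpha,\beta$ be distributions on $\mathcal A_1,\mathcal A_2$, and let $\mathcal R$ be analytic. The supremum of $\gamma(\mathcal R)$ over couplings $\gamma$ of $(\alpha,\beta)$ equals the infimum of $\alpha(U)+\beta(V)$ over Borel sets with $\mathcal R\subseteq(U\times\mathcal A_2)\cup(\mathcal A_1\times V)$.*

**Corollary 2.4.** *Let $\alpha,\beta$ be measures with $\alpha(S)\le\beta(\mathcal R(S))$ for all Borel $S$. Then there are plans $\sigma$ with $\pi_1(\sigma)\le\alpha$, $\pi_2(\sigma)\le\beta$, and weight arbitrarily close to $|\alpha|$.*

*Proof.* Every cover $(U,V)$ has $\mathcal R(\mathcal A_1\setminus U)\subseteq V$, so $\alpha(U)+\beta(V)\ge|\alpha|$. Equalize the weights by adding an unrelated point to each space, normalize, and apply Theorem 2.3. Restricting the couplings to $\mathcal R$ gives the plans. ∎

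## 3 Equivalence for analytic relations

Our main result says that one witness pair can follow the entire profile.

**Theorem 3.1** (Universal approximate Strassen theorem). *There is a countable set $E\subseteq(0,\infty)$, consisting of points where $\Delta$ is not differentiable, with the following properties.*

1. *Every witness pair has $H_t(\mu_L\|\mu_R)\ge\Delta(t)$ for all $t>0$.*
2. *For every $\eta>0$ and every finite $Z\subseteq(0,\infty)\setminus E$, there is a witness pair with*
$$H_{e^\eta t}(\mu_L\|\mu_R)\le\Delta(t)\quad\text{and}\quad H_{e^\eta t}(\mu_R\|\mu_L)\le\Delta^-(t)\qquad\text{for all }t>0,$$
*and with $H_t(\mu_L\|\mu_R)=\Delta(t)$ for all $t\in Z$.*
3. *If $t\in E$, then no witness pair has $H_t(\mu_L\|\mu_R)=\Delta(t)$.*
4. *If $\mathcal R$ is closed for some compatible Polish topologies on $\mathcal A_1$ and $\mathcal A_2$, then $E$ is empty and point 2 also holds with $\eta=0$.*

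Since $\Delta$ is continuous, we can read off when a lifting exists.

**Corollary 3.2.** *We have $\mu_1\,\mathcal R^{\sharp(\varepsilon,\delta)}\,\mu_2$ if and only if either $\Delta(e^\varepsilon)<\delta$, or $\Delta(e^\varepsilon)=\delta$ and $e^\varepsilon\notin E$. Moreover, Sato's $(\varepsilon,\delta)$-lifting holds if and only if $\mu_1\,\mathcal R^{\sharp(\varepsilon+\eta,\delta)}\,\mu_2$ for every $\eta>0$.*

Every relation between countable sets is closed, so Hsu's theorem is a special case.

Point 1 is the easy direction. For a cut $(S_1,S_2)$, the set $W\triangleq S_1\times\mathcal A_2^\star$ has $\mu_L(W)=\mu_1(S_1)$ and $\mu_R(W)\le\mu_2(S_2)$.

The other points take three steps. First, we turn the additive error of Corollary 2.4 into a multiplicative error. Next, we sort samples by their optimal privacy loss. Finally, we couple samples of similar loss and add up the results.

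### Couplings with multiplicative error

The plans in Corollary 2.4 may ignore a set of small measure entirely. To repair a plan $\gamma$, we push its missing mass forward along a better plan $\sigma$. The displaced mass travels back along $\gamma$, then forward again, and so on. These alternating paths can be arbitrarily long, so at each visit to $\mathcal A_2$ we let a fraction $\theta$ of the mass stop. This bounds the total change, and it overloads each point by a factor of at most $1+\theta$.

**Lemma 3.3** (Discounted augmentation). *Let $0<\theta<1$. Let $\gamma,\sigma$ be plans whose first marginals are at most $\alpha$ and whose second marginals are at most $\beta$. Then there is a plan $\gamma'=\gamma+\sigma^+-\gamma^-$, with $0\le\sigma^+\le\sigma$ and $0\le\gamma^-\le\gamma$, such that*

$$\pi_1(\sigma)\le\pi_1(\gamma')\le\alpha,\qquad \pi_2(\gamma)\le\pi_2(\gamma')\le(1+\theta)\beta,\qquad |\gamma^-|\le|\sigma^+|\le\frac{|\alpha|-|\gamma|}{\theta}.$$

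*Proof.* For Borel $u:\mathcal A_1\to[0,1]$ and $v:\mathcal A_2\to[0,1]$, define

$$Ku\triangleq\frac{d\,\pi_2(u(x)\cdot\sigma)}{d\beta},\qquad Lv\triangleq\frac{d\,\pi_1(v(y)\cdot\gamma)}{d\alpha}.$$

By the marginal bounds, these maps are well defined up to null sets and take values in $[0,1]$. They are monotone and preserve increasing limits. They also satisfy $\int Ku\,d\beta\le\int u\,d\alpha$ and $\int Lv\,d\alpha\le\int v\,d\beta$.

Let $w\triangleq1-L1$ be the density of the missing mass. Put $u_0\triangleq0$ and $u_{n+1}\triangleq w+(1-\theta)LKu_n$. By induction this sequence increases and is bounded by $w+L1=1$. Its limit $u$, together with $v\triangleq Ku$, satisfies

$$u=w+(1-\theta)Lv. \tag{2}$$

Integrating gives $\theta\int u\,d\alpha\le\int w\,d\alpha=|\alpha|-|\gamma|$. Define

$$\sigma^+\triangleq u(x)\cdot\sigma,\qquad\gamma^-\triangleq(1-\theta)\,v(y)\cdot\gamma .$$

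Then $\gamma'$ is a plan, and $|\gamma^-|\le\int v\,d\beta=|\sigma^+|\le\int u\,d\alpha$. This proves the weight bound.

For the marginals, let $s\triangleq d\pi_1(\sigma)/d\alpha$ and $p\triangleq d\pi_2(\gamma)/d\beta$, both with values in $[0,1]$. By (2), the density of $\pi_1(\gamma')$ is

$$(1-w)+us-(u-w)=1-u(1-s)\in[s,1].$$

The density of $\pi_2(\gamma')$ is

$$p+v-(1-\theta)pv=1-(1-p)(1-v)+\theta pv .$$

The left side is at least $p$, and the right side is at most $1+\theta$. ∎

If the plans $\sigma$ improve quickly enough, repeated augmentation converges.

**Proposition 3.4.** *Suppose $\alpha(S)\le\beta(\mathcal R(S))$ for all Borel $S$. Let $\gamma_0$ be a plan with $\pi_1(\gamma_0)\le\alpha$ and $\pi_2(\gamma_0)\le\beta$. For every $c>1$ there is a plan $\gamma$ with*

$$\pi_1(\gamma)=\alpha\qquad\text{and}\qquad\pi_2(\gamma_0)\le\pi_2(\gamma)\le c\beta .$$

*Proof.* Choose $\theta\in(0,1)$ with $e^\theta\le c$. Put $\theta_n\triangleq2^{-n}\theta$ and $\beta_n\triangleq\prod_{k=1}^n(1+\theta_k)\,\beta\le c\beta$. Corollary 2.4 gives plans $\sigma_n$ with marginals at most $\alpha,\beta$ and with $|\alpha|-|\sigma_n|\le4^{-n}$.

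For $n\ge1$, obtain $\gamma_n$ by applying Lemma 3.3 to $\gamma_{n-1}$ and $\sigma_n$, with bounds $\alpha,\beta_{n-1}$ and discount $\theta_n$. Then

$$\pi_1(\gamma_n)\le\alpha,\qquad|\alpha|-|\gamma_n|\le4^{-n},\qquad\pi_2(\gamma_0)\le\pi_2(\gamma_n)\le\beta_n .$$

In total variation norm, $\|\gamma_{n+1}-\gamma_n\|\le2\cdot4^{-n}/\theta_{n+1}$, which is summable. So $\gamma_n$ converges in norm. The limit is concentrated on $\mathcal R$ and has the required marginals. ∎

Augmentation never decreases the second marginal, so we can apply it once from each side.

**Theorem 3.5** (Multiplicative Strassen theorem). *Let $0<s'<s\le t<t'$. Suppose that for all Borel sets $S$ and $T$,*

$$\alpha(S)\le t\,\beta(\mathcal R(S))\qquad\text{and}\qquad s\,\beta(T)\le\alpha(\mathcal R^{-1}(T)).$$

*Then there is a plan $\gamma$ with $\pi_1(\gamma)=\alpha$ and $s'\beta\le\pi_2(\gamma)\le t'\beta$.*

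*Proof.* Apply Proposition 3.4 to $\mathcal R^{-1}$, with measures $s'\beta$ and $(s'/s)\alpha$, the zero plan, and $c=s/s'$. After transposing, we have a plan $\gamma_0$ with $\pi_2(\gamma_0)=s'\beta$ and $\pi_1(\gamma_0)\le\alpha$. Apply the proposition again to $\mathcal R$, with measures $\alpha$ and $t\beta$, the plan $\gamma_0$, and $c=t'/t$. ∎

For example, if two proper distributions satisfy Strassen's condition, then some plan has first marginal $\mu_1$ and second marginal between $e^{-\eta}\mu_2$ and $e^{\eta}\mu_2$.

### Sorting samples into levels

Roughly speaking, the level of a sample is the largest $t$ for which it belongs to an optimal cut. This is a measurable form of the density decomposition of Fujishige (1980), which also underlies the work of Chan and Xue (2025) and Chan (2026).

**Proposition 3.6.** *There are Borel maps $\ell_i:\mathcal A_i\to[0,\infty]$ with the following properties, where $P$ is the image of $\mu_1$ under $\ell_1$ and $Q$ is the image of $\mu_2$ under $\ell_2$.*

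1. *$\ell_1(x)\le\ell_2(y)$ whenever $(x,y)\in\mathcal R$.*
2. *For each $t>0$, both cuts $(\{\ell_1>t\},\{\ell_2>t\})$ and $(\{\ell_1\ge t\},\{\ell_2\ge t\})$ attain $\Delta(t)$.*
3. *$Q(\{\infty\})=0$, and $P(dr)=r\,Q(dr)$ on $[0,\infty)$.*

*Proof.* Cuts are closed under componentwise countable unions and intersections. For a cut $C=(S_1,S_2)$, put $F_t(C)\triangleq\mu_1(S_1)-t\mu_2(S_2)$ and call $\Delta(t)-F_t(C)$ its *gap*. Since

$$F_t(C\cup C')+F_t(C\cap C')=F_t(C)+F_t(C'),$$

the gap of a finite union is at most the sum of the gaps. By continuity of measure, the same holds for countable unions. If $C_n$ has gap at most $2^{-n}$, then $\bigcap_m\bigcup_{n\ge m}C_n$ has gap zero. So optimal cuts exist, and they are closed under countable unions.

Choose an optimal cut $C^q=(S_1^q,S_2^q)$ for each rational $q>0$. For $q<q'$,

$$F_q(C^q\cup C^{q'})+F_{q'}(C^q\cap C^{q'})=\Delta(q)+\Delta(q')+(q'-q)\,\mu_2(S_2^{q'}\setminus S_2^q).$$

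Hence $C^q\cup C^{q'}$ is optimal at $q$. Replacing $C^q$ by $\bigcup_{q'\ge q}C^{q'}$, we may assume that the cuts decrease with $q$. Define

$$\ell_i(a)\triangleq\sup\{q\mid a\in S_i^q\},\qquad\sup\varnothing\triangleq0 .$$

Point 1 holds because each $C^q$ is a cut. The cuts in point 2 are $\bigcup_{q>t}C^q$ and $\bigcap_{q<t}C^q$, and they are optimal by continuity of $\Delta$.

For point 3, let $0<s<t$ and compare the strict cuts for $s$ and $t$ at both parameters. This gives

$$s\,Q((s,t])\le P((s,t])\le t\,Q((s,t]).$$

Subdividing intervals shows that $P(dr)=r\,Q(dr)$ on $(0,\infty)$. Comparison with the full cut gives $P([0,t])\le t|\mu_2|$, so $P(\{0\})=0$. Comparison with the empty cut gives $t\,Q((t,\infty])\le|\mu_1|$, so $Q(\{\infty\})=0$. ∎

Points 2 and 3, together with (1), give

$$\Delta(t)=H_t(P\|Q)=\int(1-t/\ell_1)_+\,d\mu_1,\qquad\Delta^-(t)=H_t(Q\|P)=\int(1-t\ell_2)_+\,d\mu_2. \tag{3}$$

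Equivalently, $\Delta(t)=P(\{\infty\})+\int(r-t)_+\,Q(dr)$. Thus $P$ and $Q$ do not depend on our choices, and $\Delta$ is differentiable at $t$ exactly when $Q(\{t\})=0$.

**Definition 3.7.** A level $t\in(0,\infty)$ is *exceptional* if no plan has marginals $\mu_1|_{\{\ell_1=t\}}$ and $t\,\mu_2|_{\{\ell_2=t\}}$. Let $E$ be the set of exceptional levels.

If $Q(\{t\})=0$, then the zero plan has these marginals. So $E$ is countable, and $\Delta$ is not differentiable at any of its points.

Each band of levels satisfies the hypotheses of Theorem 3.5.

**Lemma 3.8.** *Let $0<s<t<\infty$, and put $X\triangleq\{s<\ell_1\le t\}$, $Y\triangleq\{s<\ell_2\le t\}$ and $\mathcal B\triangleq\mathcal R\cap(X\times Y)$. For all Borel $S\subseteq X$ and $T\subseteq Y$,*

$$\mu_1(S)\le t\,\mu_2(\mathcal B(S))\qquad\text{and}\qquad s\,\mu_2(T)\le\mu_1(\mathcal B^{-1}(T)).$$

*Proof.* Let $T'\subseteq Y$ be any Borel set containing $\mathcal B(S)$. Since $\ell_1\le\ell_2$ on $\mathcal R$, the pair $(\{\ell_1>t\}\cup S,\ \{\ell_2>t\}\cup T')$ is a cut. Optimality at $t$ gives $\mu_1(S)\le t\mu_2(T')$.

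Likewise, let $S'\subseteq X$ be any Borel set containing $\mathcal B^{-1}(T)$. A point of level greater than $s$ that is related to a point of $T$ has level at most $t$, so it lies in $S'$. Hence $(\{\ell_1>s\}\setminus S',\ \{\ell_2>s\}\setminus T)$ is a cut. Optimality at $s$ gives $s\mu_2(T)\le\mu_1(S')$. ∎

### Assembling the witnesses

We prove a pointwise statement that is stronger than Theorem 3.1(2). Given $\omega:(0,\infty)\to[0,\infty)$, we say that $\lambda$ is *$\omega$-close to* $t$ if either $\lambda=t\in\{0,\infty\}$, or both lie in $(0,\infty)$ and $|\ln\lambda-\ln t|\le\omega(t)$.

**Theorem 3.9** (Pointwise control of the privacy loss). *Let $\omega$ be continuous with finitely many zeros, none of them exceptional. Then there is a witness pair whose ratio $\Lambda=d\mu_L/d\mu_R$ is $\omega$-close to $\ell_1(x)$ for $\mu_L$-almost all $(x,y)$, and $\omega$-close to $\ell_2(y)$ for $\mu_R$-almost all $(x,y)$.*

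*Proof.* The open set $\{\omega>0\}$ is a countable disjoint union of intervals $I_j=(s_j,t_j]$ with $\ln(t_j/s_j)<\inf_{I_j}\omega$. To see this, split each component into half-open intervals with compact closure inside the component, and subdivide each of these finitely many times. Choose $0<s_j'<s_j$ and $t_j'>t_j$ with $\ln(t_j'/s_j')\le\inf_{I_j}\omega$.

By Lemma 3.8 and Theorem 3.5, there is a plan $\gamma_j$ with

$$\pi_1(\gamma_j)=\mu_1|_{\{\ell_1\in I_j\}},\qquad\pi_2(\gamma_j)=\rho\cdot\mu_2|_{\{\ell_2\in I_j\}},$$

where $\rho$ is Borel and $s_j'\le\rho\le t_j'$ on $\{\ell_2\in I_j\}$. For each zero $t$ of $\omega$, take a plan with the marginals in Definition 3.7 and set $\rho\triangleq t$ on $\{\ell_2=t\}$. Let $\gamma$ be the sum of all these plans, and define

$$\mu_L\triangleq\gamma+\mu_1|_{\{\ell_1=\infty\}}\times\mathbf{unit}(\star),\qquad\mu_R\triangleq\frac1{\rho(y)}\cdot\gamma+\mathbf{unit}(\star)\times\mu_2|_{\{\ell_2=0\}}, \tag{4}$$

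where $\mathbf{unit}(\star)$ is the point mass at $\star$.

The support condition holds by construction. The marginal conditions hold because $\mu_1(\ell_1=0)=\mu_2(\ell_2=\infty)=0$. The ratio $\Lambda$ is $\infty$ on $\mathcal A_1\times\{\star\}$, zero on $\{\star\}\times\mathcal A_2$, and $\rho(y)$ elsewhere. Under $\gamma_j$, both levels lie in $I_j$ and $\rho(y)$ lies in $[s_j',t_j']$. Under the plan for a zero of $\omega$, all three are equal. This gives the claimed closeness. ∎

*Proof of Theorem 3.1.* We have already shown point 1.

For point 2, apply Theorem 3.9 with

$$\omega(t)\triangleq\min\Big(\eta,\ \tfrac12\min_{z\in Z}|\ln t-\ln z|\Big),$$

or with $\omega\triangleq\eta$ if $Z$ is empty. Then $\Lambda\le e^\eta\ell_1$ under $\mu_L$ and $\Lambda\ge e^{-\eta}\ell_2$ under $\mu_R$. By (3),

$$H_{e^\eta t}(\mu_L\|\mu_R)=\int(1-e^\eta t/\Lambda)_+\,d\mu_L\le\Delta(t),\qquad H_{e^\eta t}(\mu_R\|\mu_L)=\int(1-e^\eta t\Lambda)_+\,d\mu_R\le\Delta^-(t).$$

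For $z\in Z$, the event $\Lambda>z$ agrees with $\ell_1>z$ under $\mu_L$, and with $\ell_2>z$ under $\mu_R$. Therefore

$$H_z(\mu_L\|\mu_R)=\mu_1(\ell_1>z)-z\,\mu_2(\ell_2>z)=\Delta(z).$$

For point 3, suppose a witness pair has $H_t(\mu_L\|\mu_R)=\Delta(t)$. The minimum $m_t\triangleq\mu_L\wedge t\mu_R$ is a plan of weight $|\mu_1|-\Delta(t)$, with marginals at most $\mu_1$ and $t\mu_2$. If $(S_1,S_2)$ is an optimal cut, then $S_1^c\times\mathcal A_2$ and $\mathcal A_1\times S_2$ cover $\mathcal R$. So

$$|m_t|=\pi_1(m_t)(S_1^c)+\pi_2(m_t)(S_2)-m_t(S_1^c\times S_2)\le\mu_1(S_1^c)+t\mu_2(S_2)=|m_t| .$$

Equality forces

$$\pi_1(m_t)=\mu_1\text{ on }S_1^c,\qquad\pi_2(m_t)=t\mu_2\text{ on }S_2,\qquad m_t(S_1^c\times S_2)=0. \tag{5}$$

Apply (5) to both cuts in Proposition 3.6(2). Since $\ell_1\le\ell_2$ on $\mathcal R$, the events $\ell_1=t$ and $\ell_2=t$ agree under $m_t$. The restriction of $m_t$ to this event has the marginals in Definition 3.7, so $t\notin E$.

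For point 4, let $\gamma^{(n)}$ be the plan in (4) for $\omega\triangleq1/n$. Its first marginal is $\mu_1|_{\{\ell_1<\infty\}}$, and its second marginal converges in norm to $\ell_2\cdot\mu_2$. So the sequence is tight. By Prokhorov's theorem it has a weak limit point $\gamma$ with these two marginals, and $\gamma$ is a plan because $\mathcal R$ is closed. Under $\gamma$, the variables $\ell_1(x)\le\ell_2(y)$ have the same law, so they are equal almost everywhere. Formula (4) with $\rho\triangleq\ell_2$ now gives a witness pair that attains both profiles at every $t$. By point 3, $E$ is empty. ∎

### The losses are necessary

Both examples use the strict order $\mathcal R=\{(x,y)\in(0,1)^2\mid x<y\}$, a classical source of counterexamples for marginal problems (Kellerer, 1984).

**Example 3.10** (Any $\varepsilon$ can be exceptional). Fix $\varepsilon\ge0$, and let $\mu_1$ be Lebesgue measure on $(0,1)$. Let $\mu_2$ be $e^{-\varepsilon}$ times Lebesgue measure, with the remaining mass on an extra, unrelated point. If $\inf S=a$, then $\mu_1(S)\le1-a=e^\varepsilon\mu_2(\mathcal R(S))$. So Sato's $(\varepsilon,0)$-lifting holds.

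Suppose a witness pair had $\mu_L\le e^\varepsilon\mu_R$. Then $\mu_L$ would be a plan of weight one with both marginals at most Lebesgue measure, and hence equal to it. This gives $\int(y-x)\,d\mu_L=0$, which is impossible on $\mathcal R$.

**Example 3.11** (No pair is optimal everywhere). Let $\mu_1$ have density $2x$ and let $\mu_2$ be Lebesgue measure. For $t=2a<2$, the cut $((a,1),(a,1))$ is optimal. Hence $\Delta(t)=((1-t/2)_+)^2$. This function is differentiable, so each value of the profile is attained by some witness pair.

Suppose one pair attained them all. The measures $m_t$ have the same null sets, so (5) shows that $m_1$ vanishes on every rectangle $(0,a]\times(a,1)$. Countably many of these rectangles cover $\mathcal R$, contradicting $|m_1|=3/4$.

**Remark 3.12.** If every point has an $\mathcal R$-neighbor, we can do without $\star$. The Jankov–von Neumann theorem (Kechris, 1995) selects neighbors, and the selections are Borel off null sets. Replace $\star$ by the selected neighbor in both witnesses. This preserves the marginal conditions and cannot increase $H_t$ in either direction. So Theorem 3.1 also holds for the liftings of Barthe and Olmedo (2013) and the refinement pairs of Chan (2026).

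## 4 Consequences

### Symmetric liftings

Advanced composition requires a distance bound in both directions for the same witnesses. Hsu (2017, Section 5.4) obtains this from two one-sided liftings for relations of a special form, and Zhou et al. (2024) handle all finite relations. The principle holds for all analytic relations, with no loss in the parameters.

**Corollary 4.1.** *If $\mu_1\,\mathcal R^{\sharp(\varepsilon,\delta)}\,\mu_2$ and $\mu_2\,(\mathcal R^{-1})^{\sharp(\varepsilon,\delta)}\,\mu_1$, then there is a symmetric $(\varepsilon,\delta)$-lifting.*

*Proof.* Transposing the second lifting gives a witness pair with $H_{e^\varepsilon}(\mu_R\|\mu_L)\le\delta$. By (1) and points 1 and 3 of Theorem 3.1, both $\Delta(e^\varepsilon)$ and $\Delta^-(e^\varepsilon)$ are at most $\delta$. The first bound is strict if $e^\varepsilon\in E$, and the second is strict if $e^{-\varepsilon}\in E$. Apply point 2 with $Z\triangleq\{e^\varepsilon,e^{-\varepsilon}\}\setminus E$ and $\eta$ sufficiently small. ∎

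### Witness-free liftings for $f$-divergences

Hsu (2017, Section 6.2) points out that no analogue of Sato's definition was known for $f$-divergences. We give one and prove that it matches the witnesses.

Let $f:(0,\infty)\to\mathbb R$ be convex, with $f(0)\triangleq f(0+)$ and $f'(\infty)\triangleq\lim_{r\to\infty}f(r)/r$. Both values may be $+\infty$, and we take $0\cdot\infty=0$. Define

$$D_f(\alpha\|\beta)\triangleq\int f(\Lambda)\,d\beta+f'(\infty)\,\alpha(\Lambda=\infty).$$

An *$f$-test* is a pair of bounded Borel maps $u_i:\mathcal A_i\to\mathbb R$ such that $u_1\le f'(\infty)$, $-u_2\le f(0)$, and

$$r\,u_1(x)-u_2(y)\le f(r)\qquad\text{for all }(x,y)\in\mathcal R\text{ and }r>0 .$$

**Theorem 4.2.** *For every convex $f$ and analytic $\mathcal R$,*

$$\inf_{\text{witness pairs}}D_f(\mu_L\|\mu_R)=\sup_{f\text{-tests}}\Big(\int u_1\,d\mu_1-\int u_2\,d\mu_2\Big)=D_f(P\|Q).$$

*Proof.* We prove three inequalities. First, take a test and a witness pair, and extend the $u_i$ by zero at $\star$. The value of the test is

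$$\int(\Lambda u_1-u_2)\,d\mu_R+\int_{\{\Lambda=\infty\}}u_1\,d\mu_L .$$

Almost every pair with $0<\Lambda<\infty$ lies in $\mathcal R$. The three test conditions therefore bound this value by $D_f(\mu_L\|\mu_R)$.

Second, we construct tests approaching $D_f(P\|Q)$. Let $f'$ be the right derivative, and put

$$g(t)\triangleq tf'(t)-f(t)=\max_{r>0}\big(rf'(t)-f(r)\big).$$

The function $g$ is non-decreasing. Let $\kappa_n$ clamp its argument to $[1/n,n]$. Since $\ell_1\le\ell_2$ on $\mathcal R$, the maps $u_1\triangleq f'(\kappa_n(\ell_1))$ and $u_2\triangleq g(\kappa_n(\ell_2))$ form a test. By Proposition 3.6(3), its value is

$$\int\big(t\,f'(\kappa_n(t))-g(\kappa_n(t))\big)\,Q(dt)+f'(n)\,P(\{\infty\}).$$

The integrand is the tangent to $f$ at $\kappa_n(t)$, evaluated at $t$. It increases to $f(t)$ for every $t\in[0,\infty)$, and it is integrable for $n=1$. By monotone convergence, the values tend to $D_f(P\|Q)$.

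Third, fix $\eta>0$. Since $f\circ\exp$ is locally Lipschitz, there is a positive continuous $\omega$ such that $|f(r)-f(t)|\le\eta$ whenever $|\ln r-\ln t|\le\omega(t)$. The witnesses from Theorem 3.9 have $\int f(\Lambda)\,d\mu_R\le\int f\,dQ+\eta$ and $\mu_L(\Lambda=\infty)=P(\{\infty\})$. Thus $D_f(\mu_L\|\mu_R)\le D_f(P\|Q)+\eta$. ∎

**Remark 4.3.** For proper distributions, the Rényi divergence of order $a>1$ between the witnesses is $(a-1)^{-1}\ln\int\Lambda^{a-1}\,d\mu_L$. Theorem 4.2 with $f(r)=r^a$ bounds it below by the Rényi divergence of $(P,Q)$. Theorem 3.9 with $\omega\triangleq\eta$ gives one pair that is within $\eta$ of this bound for all orders at once.

### Optimal composition

Following the dominating pairs of Zhu et al. (2022), we say that $(\mu_1,\mu_2,\mathcal R)$ is *dominated* by a pair of distributions $(P',Q')$ if $\Delta(t)\le H_t(P'\|Q')$ for all $t>0$. We write $\mu k$ for the result of sampling from $\mu$ and then running the kernel $k$.

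**Corollary 4.4.** *Let $k_i$ be Borel sub-probability kernels from $\mathcal A_i$ to standard Borel spaces, and let $\mathcal S$ be an analytic relation between their targets. Suppose $(\mu_1,\mu_2,\mathcal R)$ is dominated by $(P_1,Q_1)$, and $(k_1(x),k_2(y),\mathcal S)$ is dominated by $(P_2,Q_2)$ for every $(x,y)\in\mathcal R$. Then $(\mu_1k_1,\mu_2k_2,\mathcal S)$ is dominated by $(P_1\times P_2,\,Q_1\times Q_2)$.*

*Proof.* Fix $t>0$ and a cut $(T_1,T_2)$ for $\mathcal S$. The convex function $f(r)\triangleq\sup_W(rP_2(W)-tQ_2(W))$ has $f(0)=0$ and $f'(\infty)=1$. By hypothesis, $u_1(x)\triangleq k_1(x)(T_1)$ and $u_2(y)\triangleq t\,k_2(y)(T_2)$ form an $f$-test. Theorem 4.2 and Fubini's theorem give

$$(\mu_1k_1)(T_1)-t(\mu_2k_2)(T_2)\le D_f(P\|Q)=H_t(P\times P_2\|Q\times Q_2).$$

Let $p,q$ be densities of $P_2,Q_2$ with respect to a common measure $\lambda$. Integrating in the other order, the right side equals

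$$\int\sup_W\big(p\,P(W)-tq\,Q(W)\big)\,d\lambda .$$

The integrand is $p\,\Delta(tq/p)$ when $p,q>0$, and it is $p|P|\le p$ otherwise. Hence it can only increase when we replace $(P,Q)$ by $(P_1,Q_1)$. ∎

For instance, suppose each of $n$ lossless steps satisfies Sato's $(\varepsilon,\delta)$-lifting in both directions. By (3), the pair $(P,Q)$ of each step is $(\varepsilon,\delta)$-close in both directions. It is therefore dominated by the four-point pair of Kairouz et al. (2017), whose $n$-fold product gives their optimal composition bound. Corollary 4.4, identity (1) and Theorem 3.1 then give one witness pair for the whole program that meets this bound in both directions, up to a single additive $\eta$ in $\varepsilon$. We never need to select witnesses measurably along the way.

### Expectation couplings

Discounted augmentation also applies when we bound an expected cost. Let $\mu_1,\mu_2$ be proper, and let $\mathfrak d:\mathcal A_1\times\mathcal A_2\to[0,\infty]$ be Borel. The *dual value* $V$ is the supremum of $\int\varphi\,d\mu_1+\int\psi\,d\mu_2$ over integrable $[-\infty,\infty)$-valued functions with $\varphi(x)+\psi(y)\le\mathfrak d(x,y)$ everywhere. The cost $\int\mathfrak d\,d\gamma$ of every exact coupling may exceed $V$ by a fixed amount.

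Call a measure a *partial coupling* if its marginals are at most $\mu_1$ and $\mu_2$. Let $V_m$ be the infimal cost of partial couplings of weight at least $1-m$. Beiglböck et al. (2012, Theorem 1.2) prove that $V_m\uparrow V$ as $m\downarrow0$. We show that it is enough to perturb one marginal by a uniformly small factor.

**Theorem 4.5.** *Let $V^{\eta}$ be the infimal cost of measures $\gamma$ with $\pi_1(\gamma)=\mu_1$ and $e^{-\eta}\mu_2\le\pi_2(\gamma)\le e^\eta\mu_2$. Then $V^\eta\uparrow V$ as $\eta\downarrow0$.*

*Proof.* For such a $\gamma$, the measure $e^{-\eta}\gamma$ is a partial coupling. So $V^\eta\ge V_{1-e^{-\eta}}$. Since $V^\eta$ is monotone, it remains to prove $V^\eta\le V+\eta$ when $V<\infty$.

We claim that for all $c>1$ and $\xi>0$, there is $m>0$ with the following property. Every partial coupling $\gamma_0$ of weight at least $1-m$ can be replaced by a measure $\gamma$ with

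$$\pi_1(\gamma)=\mu_1,\qquad\pi_2(\gamma_0)\le\pi_2(\gamma)\le c\mu_2,\qquad\int\mathfrak d\,d\gamma\le\int\mathfrak d\,d\gamma_0+\xi .$$

Take $\theta_n$ as in Proposition 3.4. Choose $0<h_n\le2^{-n}$ with $h_n+V-V_{2h_n}\le2^{-n}\xi$, and put $m\triangleq\theta_1h_1$. Choose partial couplings $\sigma_n$ of weight at least $1-\min(h_n,\theta_{n+1}h_{n+1})$ and cost at most $V+h_n$.

Run the iteration of Proposition 3.4 on the full relation with these $\sigma_n$. The part $\sigma_n^+\le\sigma_n$ added at step $n$ has weight at most $h_n$, so the iteration converges to a measure with the stated marginals. Moreover, $\sigma_n-\sigma_n^+$ is a partial coupling of weight at least $1-2h_n$. Hence $\sigma_n^+$ costs at most $V+h_n-V_{2h_n}\le2^{-n}\xi$. Since $\gamma\le\gamma_0+\sum_n\sigma_n^+$, the claim follows.

Now obtain $m$ from the claim with $c\triangleq e^\eta$ and $\xi\triangleq\eta/3$. Choose $c'>1$ with $1/c'\ge\max(1-m,e^{-\eta})$. Apply the claim with the sides exchanged, using $c'$ and the same $\xi$, to a partial coupling of sufficiently large weight and cost at most $V+\eta/3$. The result has second marginal $\mu_2$, first marginal at most $c'\mu_1$, and cost at most $V+2\eta/3$. Dividing it by $c'$ gives a partial coupling $\gamma_0$ of weight at least $1-m$ with $\pi_2(\gamma_0)\ge e^{-\eta}\mu_2$. Applying the claim to $\gamma_0$ completes the proof. ∎

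## 5 Comparison with earlier work

### Approximate liftings

The closest results are those of Chan and Xue (2025) for finite relations and Chan (2026) for closed relations. They prove that a single pair minimizes every divergence satisfying the data-processing inequality, and they characterize such pairs. The idea of a universal pair is theirs. Theorem 3.1(4) only recovers their existence statement in our setting, and rescaling a plan to obtain the second witness, as in (4), is their proportional response.

Chan observes that exact minimizers need not exist without closedness. Our contribution is to handle that case, through points 2 and 3 of Theorem 3.1 and the pointwise bound of Theorem 3.9. At an exceptional level, the obstruction is the absence of an exact coupling on that one level.

Sato et al. (2019) treat continuous distributions using span liftings, which carry measurable witness maps as part of their data. Hsu (2017, Section 6.1) reports a personal communication, without stating hypotheses, that these agree with Sato's liftings. Example 3.10 shows that witnesses on the relation cannot give a lossless equivalence for all Borel relations.

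Sato and Katsumata (2023) construct witness-free liftings of general divergences by categorical methods. For closed relations, the duality in Theorem 4.2 is closely related to the entropy-transport duality of Liero et al. (2018), which assumes lower semicontinuous costs. Product bounds like Corollary 4.4 are known for ordinary mechanisms (Dong et al., 2022; Zhu et al., 2022), and Zhou et al. (2024) study their composition along finite relations.

### Marginal problems and matchings

Kellerer (1984) and Beiglböck et al. (2012) measure errors in the marginals by total mass. Theorems 3.5 and 4.5 use their results as inputs and replace this error by a uniform bound on densities.

The idea that slack makes augmentation converge appears in Lyons and Nazarov (2011), who use expansion to construct measurable matchings in graphs of bounded degree. Lemma 3.3 uses discounting instead, and it needs no bound on degrees or invariance of the measures. Augmenting once from each side follows the pattern of Mendelsohn and Dulmage (1958).

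## References

- G. Barthe, T. Espitau, J. Hsu, T. Sato, and P.-Y. Strub. 2019. Relational ⋆-liftings for differential privacy. *Logical Methods in Computer Science* 15(4).
- G. Barthe and F. Olmedo. 2013. Beyond differential privacy: Composition theorems and relational logic for $f$-divergences between probabilistic programs. *ICALP*.
- M. Beiglböck, C. Léonard, and W. Schachermayer. 2012. A general duality theorem for the Monge–Kantorovich transport problem. *Studia Mathematica* 209. arXiv:0911.4347.
- T-H. H. Chan. 2026. Universal closest refinement on measurable bipartite relations. arXiv:2604.10274.
- T-H. H. Chan and Q. Xue. 2025. Unraveling universally closest refinements via symmetric density decomposition and Fisher market equilibrium. *ITCS*. arXiv:2406.17964.
- J. Dong, A. Roth, and W. J. Su. 2022. Gaussian differential privacy. *Journal of the Royal Statistical Society B* 84.
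- S. Fujishige. 1980. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5.
- J. Hsu. 2017. *Probabilistic Couplings for Probabilistic Reasoning*. Ph.D. thesis, University of Pennsylvania. arXiv:1710.09951.
- P. Kairouz, S. Oh, and P. Viswanath. 2017. The composition theorem for differential privacy. *IEEE Transactions on Information Theory* 63.
- A. S. Kechris. 1995. *Classical Descriptive Set Theory*. Springer.
- H. G. Kellerer. 1984. Duality theorems for marginal problems. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 67, 399–432.
- M. Liero, A. Mielke, and G. Savaré. 2018. Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures. *Inventiones Mathematicae* 211.
- R. Lyons and F. Nazarov. 2011. Perfect matchings as IID factors on non-amenable groups. *European Journal of Combinatorics* 32.
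- N. S. Mendelsohn and A. L. Dulmage. 1958. Some generalizations of the problem of distinct representatives. *Canadian Journal of Mathematics* 10.
- T. Sato. 2016. Approximate relational Hoare logic for continuous random samplings. *MFPS*.
- T. Sato, G. Barthe, M. Gaboardi, J. Hsu, and S. Katsumata. 2019. Approximate span liftings. *LICS*. arXiv:1710.09010.
- T. Sato and S. Katsumata. 2023. Divergences on monads for relational program logics. *Mathematical Structures in Computer Science* 33.
- V. Strassen. 1965. The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36.
- M. Zhou, M. Zhao, T-H. H. Chan, and E. Shi. 2024. Advanced composition theorems for differential obliviousness. *ITCS*.
- Y. Zhu, J. Dong, and Y.-X. Wang. 2022. Optimal accounting of differential privacy via characteristic function. *AISTATS*.
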